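\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\env}{\mathbf{f}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Examples}

\begin{document}

\title{Non-absorption of defective Galton-Watson processes\\ in an arbitrary varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A defective Galton-Watson process in a varying environment can be absorbed at $0$ or at a graveyard state $\Delta$. Under a uniform second moment condition, Kersting and Minuesa characterised the environments in which both can be avoided. We give necessary and sufficient conditions that hold in every environment, including those with infinite variances or infinite means. They are expressed through the first two moments of truncated offspring numbers. We also determine when the means can serve as truncation levels, which makes the criterion explicit. This is so under a doubling condition that allows infinite variances. For a family of offspring laws which contains the point masses and violates that condition, no series test of the usual form exists. Finally, we show that the second moment of a truncated tree always gives the tail of the absorption time up to a factor $4$.
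\end{abstract}

\section{Introduction}\label{sec:intro}

Defective Galton-Watson processes in a varying environment (DGWPVEs) were introduced by Kersting and Minuesa \cite{KM}, after the case of a constant environment had been treated in \cite{SM}. Individuals reproduce independently, with a law $f_n$ that depends on the generation and whose total mass may be less than one. The missing mass is the chance that an individual causes an event which ends the observation, such as the birth of a resistant mutant. The process then moves to a state $\Delta$. A basic question is whether the population can live forever without this event. When all the laws are proper, this is the extinction problem for branching processes in a varying environment (BPVEs).

The extinction problem goes back to \cite{Jagers}, \cite{Agresti} and \cite{Jirina}. A criterion in terms of the first two moments was proved by Lyons \cite{Lyons} for uniformly bounded offspring numbers, and by Kersting \cite{Kersting} under a regularity assumption, called \eqref{A} below. Without such an assumption the criterion remains sufficient for survival, and survival can also be rephrased as the solvability of a system of inequalities for the generating functions; see \cite{BRZ} for both facts. In the defective case, Theorem~2 of \cite{KM} characterises non-absorption under \eqref{A}, and Sagitov and Zhumayev \cite{SZ} treat a family of laws whose iterates are explicit.

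A related line of work concerns growth. A BPVE can have several rates of growth \cite{MS,DSouza}, and conditions that exclude this are given in \cite{DB} and in further papers listed in \cite{Iyer}. Recently Iyer \cite{Iyer} proved a Kesten-Stigum theorem for all BPVEs with finite means, whose sufficiency part is due to Goettge \cite{Goettge}. He also characterised, for possibly defective processes, the deterministic sequences to which the population size stays comparable with positive probability. His results give sufficient conditions for non-absorption. These are not necessary, since a population may survive while growing more slowly than its mean, or without following any deterministic scale.

Our first theorem characterises non-absorption with no regularity or moment assumption. The conditions have the same form as those of \cite{KM}, but they are applied to truncated offspring numbers, and the truncation levels are free. Our second theorem removes the free parameters under a doubling condition \eqref{B}. This condition is implied by \eqref{A} and also admits infinite variances. One would like to have such an explicit test for all environments, but the third theorem shows that this is impossible: \eqref{B} is necessary, not only for our test, but for any test by convergent series whose $n$-th term depends on $f_n$ and on the means. Our last theorem extends the bounds of \cite[Proposition~1]{KM} on the absorption time to all environments. It implies that a BPVE survives if and only if one of its truncations passes the classical second moment test. To our knowledge, the series criteria are new in this generality even for proper laws.

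Section~\ref{sec:model} fixes the model and the notation. The criteria for non-absorption are stated and illustrated in Section~\ref{sec:criteria}, and Section~\ref{sec:trees} deals with truncated trees. The proofs of the theorems are given in the Appendix.

\section{The model and its truncated moments}\label{sec:model}

An \emph{environment} is a sequence $\env=\{f_n\}_{n\in\N}$ of generating functions $f_n(s)=\sum_{k\ge0}f_n[k]s^k$ with non-negative coefficients and with \emph{defects} $\delta_n=1-f_n(1)\ge0$. Our only standing assumption is that $f_n(1)>f_n(0)$ for all $n$, so that every individual has a chance to reproduce. Let $X_{nj}$, $n,j\in\N$, be independent, with $P[X_{nj}=k]=f_n[k]$ for $k\in\N_0$ and $P[X_{nj}=\Delta]=\delta_n$. The DGWPVE is given by
\[
Z_0=1,\qquad Z_n=\sum_{j=1}^{Z_{n-1}}X_{nj},\quad n\in\N,
\]
where a sum equals $\Delta$ if one of its terms or its upper limit does. We write $\tau_0$ and $\tau_\Delta$ for the hitting times of $0$ and $\Delta$, and $\tau_a=\tau_0\wedge\tau_\Delta$ for the absorption time.

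Let $Y_{nj}=X_{nj}$ if $X_{nj}\ne\Delta$ and $Y_{nj}=0$ otherwise, and put $Y_n=Y_{n1}$. The variables $Y_{nj}$ generate an ordinary BPVE $\{Z_n^\circ\}_{n\in\N_0}$, and $Z_n=Z_n^\circ$ for $n<\tau_\Delta$. We set
\[
\phi_n(u)=f_n(1)-f_n(1-u)=E\big[1-(1-u)^{Y_n}\big],\quad u\in[0,1].
\]
This function is continuous, concave and strictly increasing, with $\phi_n(0)=0$.

We truncate in two ways. The first uses the \emph{tail generating function}
\[
t_n(s)=\frac{f_n(1)-f_n(s)}{1-s}=\sum_{k=0}^\infty P[Y_n>k]s^k,\quad s\in[0,1).
\]
If $G$ is independent of $Y_n$ with $P[G>k]=s^k$, $k\in\N_0$, then $V=Y_n\wedge G$ satisfies
\begin{equation}\label{eq:geom}
E[V]=t_n(s),\qquad E[V(V-1)]=2s\,t_n'(s).
\end{equation}
These quantities are always finite, and they tend to $f_n'(1)$ and $f_n''(1)$ as $s\uparrow1$. For a sequence $\bs=\{s_n\}_{n\in\N}$ in $[0,1)$ we write
\[
\mu_0(\bs)=1,\qquad \mu_n(\bs)=\prod_{i=1}^n t_i(s_i).
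\]
The second truncation is used when the means $f_n'(1)$ are finite. In that case we put $\mu_0=1$ and
\[
\mu_n=\prod_{i=1}^nf_i'(1),\qquad \kappa_n=E[Y_n\mid Y_n\ge1],\qquad L_n(y)=E\big[Y_n\min(Y_n-1,y)\big],\quad y>0.
\]
Note that $L_n(y)$ increases to $f_n''(1)$ as $y\to\infty$.

\section{Some criteria for non-absorption}\label{sec:criteria}

We begin by recalling \cite[Theorem~2]{KM}. It assumes finite means and the existence of a constant $c$ such that
\begin{equation}\label{A}
E[Y_n^2;Y_n\ge2]\le c\,\kappa_nE[Y_n;Y_n\ge2]\quad\text{for all }n\in\N,\tag{A}
\end{equation}
and it states that $P[\tau_a=\infty]>0$ is then equivalent to
\begin{equation}\label{eq:KM}
\inf_n\mu_n>0,\qquad\sum_{n=1}^\infty\delta_n\mu_{n-1}<\infty,\qquad\sum_{n=1}^\infty\frac{f_n''(1)}{f_n'(1)\mu_n}<\infty.
\end{equation}
Assumption \eqref{A} cannot simply be deleted, as a constant proper law on $\N$ with infinite variance shows.

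For the general result we need a recursion of Seneta-Heyde type. Call a real number $x\ge1$ \emph{admissible} if there are real numbers $N_n=N_n(x)\ge1$ with
\begin{equation}\label{eq:rec}
N_0=x,\qquad N_n=N_{n-1}\,t_n(1-1/N_n),\quad n\in\N.
\end{equation}
The $n$-th equation reads $\phi_n(1/N_n)=1/N_{n-1}$. It is solvable exactly when $N_{n-1}\ge1/\phi_n(1)$, and its solution is unique and strictly increasing in $N_{n-1}$. Hence the admissible numbers form an interval $[x_*,\infty)$, where $x_*=\infty$ if there are none.

\begin{thm}\label{thm:general}
For every environment the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P[\tau_a=\infty]>0$.
\item There are numbers $0\le r_n\le s_n<1$, $n\in\N$, such that
\begin{equation}\label{eq:general}
\begin{gathered}
\inf_n\mu_n(\br)>0,\qquad
\sum_{n=1}^\infty\big(\delta_n+(1-s_n)^2t_n'(s_n)\big)\mu_{n-1}(\bs)<\infty,\\
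\sum_{n=1}^\infty\frac{t_n'(r_n)}{t_n(r_n)\mu_n(\br)}<\infty.
\end{gathered}
\end{equation}
\item $\sum_{n=1}^\infty\delta_nN_{n-1}(x)<\infty$ for some real $x>x_*$.
\end{enumerate}
\end{thm}

When the second moments are finite, putting $r_n=s_n=1$ in \eqref{eq:general} gives exactly \eqref{eq:KM}. In general the sequence $\br$ keeps the population away from $0$, and $\bs$ keeps it away from $\Delta$. The extra term $(1-s_n)^2t_n'(s_n)$ pays for the large families that the truncation ignores. The examples below show that one sequence is not enough.

Next we ask when the truncation level in generation $n$ can be taken to be $\mu_n$. This leads to the explicit test
\begin{equation}\label{T}
\inf_n\mu_n>0,\qquad\sum_{n=1}^\infty\delta_n\mu_{n-1}<\infty,\qquad\sum_{n=1}^\infty\frac{L_n(\mu_n)}{f_n'(1)\mu_n}<\infty.\tag{T}
\end{equation}
We always have $L_n(cy)\le cL_n(y)$ for $c\ge1$. Our hypothesis gains a factor two on this bound: there is a constant $c\ge2$ such that
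\begin{equation}\label{B}
L_n(cy)\le\frac c2\,L_n(y)\quad\text{for all }n\in\N\text{ and }y\ge\kappa_n.\tag{B}
\end{equation}

\begin{thm}\label{thm:explicit}
Suppose that $f_n'(1)<\infty$ for all $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \eqref{T} implies $P[\tau_a=\infty]>0$.
\item Under \eqref{B}, the inequality $P[\tau_a=\infty]>0$ is equivalent to \eqref{T}, and $Z_n/\mu_n$ converges a.s.\ on $\{\tau_a=\infty\}$ to a finite and strictly positive limit.
\item \eqref{A} implies \eqref{B}.
\end{enumerate}
\end{thm}

The first and third conditions in \eqref{T} are the Kesten-Stigum conditions of \cite{Goettge,Iyer} for $\{Z_n^\circ\}$, and part (a) can also be deduced from those papers. The new point is part (b), which says that under \eqref{B} there is no other way to avoid absorption.

\begin{ex}\label{ex:tails}
Let $\beta_n=P[Y_n\ge1]$, and suppose that $P[Y_n>k]\asymp\beta_n(k+1)^{-a}$ for $k\in\N_0$. Here $\asymp$ means that the ratio lies between two positive constants, uniformly in all variables. For $a\le2$ assumption \eqref{A} fails.
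\begin{enumerate}[label=(\alph*)]
\item Let $1<a<2$. Then $f_n'(1)\asymp\beta_n$ and $L_n(y)\asymp\beta_ny^{2-a}$ for $y\ge1$, so \eqref{B} holds. By Theorem~\ref{thm:explicit},
\[
P[\tau_a=\infty]>0\quad\Leftrightarrow\quad\sum_{n=1}^\infty\delta_n\mu_{n-1}<\infty\ \text{ and }\ \sum_{n=1}^\infty\mu_n^{1-a}<\infty.
\]
For $a=2$ we have $L_n(y)\asymp\beta_n\log(1+y)$, and the last series becomes $\sum_n\log(1+\mu_n)/\mu_n$.

\item Let $0<a<1$, so that the means are infinite. Then
\begin{equation}\label{eq:sibuya}
P[\tau_a=\infty]>0\quad\Leftrightarrow\quad\sum_{n=1}^\infty a^n\log\frac1{\beta_n}<\infty\ \text{ and }\ \liminf_{n\to\infty}a^n\log\frac1{\delta_n}>0.
\end{equation}
To see this, note that $t_n(1-u)\asymp\beta_nu^{a-1}$ and $t_n'(1-u)\asymp\beta_nu^{a-2}$. Hence there is $C>0$ such that every step of \eqref{eq:rec} satisfies
\[
a^{n-1}\log N_{n-1}-a^n\log N_n=a^{n-1}\big(\log(1/\beta_n)+\theta_n\big),\qquad|\theta_n|\le C.
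\]
Put $S_k=\sum_{n>k}a^{n-1}(\log(1/\beta_n)+C)$. If $x_*<\infty$, then $S_0<\infty$ because $N_n\ge1$. Conversely, let $S_0<\infty$. Any value $N_k$ with $a^k\log N_k\ge S_k$ extends, forwards by induction and also backwards, to a solution of \eqref{eq:rec}. So $x_*<\infty$. The limit $\gamma(x)=\lim_na^n\log N_n(x)\ge0$ exists, and the choice $a^k\log N_k=2S_k$ gives some $x>x_*$ with $\gamma(x)\le3S_k$, which is arbitrarily small.

Moreover, $\gamma(x)>0$ for all $x>x_*$. Otherwise $\gamma(x)=\gamma(x_*)=0$, and summing the last display over $n>k$ shows that $N_k(x)/N_k(x_*)$ is bounded. But $u\phi_n'(u)/\phi_n(u)=1-ut_n'(1-u)/t_n(1-u)$ is bounded away from $1$, so the logarithm of this ratio grows geometrically. Now \eqref{eq:sibuya} follows from Theorem~\ref{thm:general}\,(iii).

In this example \eqref{eq:general} never holds with $\br=\bs$. Indeed, the product of the $n$-th terms of its two series would be at least $((1-s_n)t_n'(s_n)/t_n(s_n))^2\asymp1$.
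\end{enumerate}
\end{ex}

Both \eqref{A} and \eqref{B} are uniform conditions on the laws of $Y_n$ given $Y_n\ge1$. Among conditions of this kind, \eqref{B} is the best possible. Let $\G$ be a family of probability laws on $\N$ with finite means. We call $\env$ a \emph{$\G$-environment} if, for each $n$, the law of $Y_n$ given $Y_n\ge1$ belongs to $\G$. The point masses satisfy \eqref{B} with $c=2$, and we always include them in $\G$.

\begin{thm}\label{thm:optimal}
Let $\G$ contain all point masses on $\N$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All laws in $\G$ satisfy the inequality in \eqref{B} with a common constant $c$.
\item In every $\G$-environment, $P[\tau_a=\infty]>0$ is equivalent to \eqref{T}.
\item Let $\env^1,\env^2,\env^3$ be proper $\G$-environments with the same sequence of means and with $f_n^3\in\{f_n^1,f_n^2\}$ for all $n$. If $P[\tau_a=\infty]>0$ in $\env^1$ and in $\env^2$, then also in $\env^3$.
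\end{enumerate}
\end{thm}

\begin{rem}
Consider any test that requires a collection of conditions of the form
\[
\sum_nF_n(f_n)<\infty\qquad\text{or}\qquad\sup_nF_n(f_n)<\infty,
\]
where the functionals $F_n\ge0$ are arbitrary and may depend on the entire sequences of means and defects. If $\env^1$ and $\env^2$ as in (iii) pass the test, then so does $\env^3$. Therefore, non-absorption in $\G$-environments can be characterised by such a test if and only if $\G$ satisfies (i), and in that case \eqref{T} does it. In particular, no such test covers all environments. This explains why Theorem~\ref{thm:general} involves auxiliary sequences or a recursion.
\end{rem}

\section{Truncated branching trees and the absorption time}\label{sec:trees}

Proposition~1 of \cite{KM} shows that $P[\tau_a>n]$ is of the order of the ratio between the squared first moment and the second moment of $Z_n$, under an assumption stronger than \eqref{A}. No assumption is needed if large families are cut down first.

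Let $K=\{K_n\}_{n\in\N}$ be a sequence of positive integers. In the family tree of $\{Z_n^\circ\}$, let each individual of generation $n-1$ keep only its first $K_n$ children. The individuals still connected to the root form a BPVE $\{Z_n^K\}_{n\in\N_0}$ with offspring numbers $V_n=Y_n\wedge K_n$ and means $\mu_n^K=\prod_{i=1}^nE[V_i]$.

\begin{thm}\label{thm:finite}
For every environment and every $n\in\N$,
\[
\sup_K\frac{E[Z_n^K;\tau_\Delta>n]^2}{E[(Z_n^K)^2;\tau_\Delta>n]}\le P[\tau_a>n]\le4\,\sup_K\frac{E[Z_n^K;\tau_\Delta>n]^2}{E[(Z_n^K)^2;\tau_\Delta>n]}.
\]
\end{thm}

We do not claim that the constant $4$ is optimal. That a suitably weighted second moment bound is sharp up to a constant is a known principle in the theory of capacity \cite{Lyons,BPP}. Here plain truncation is enough. For proper laws the proof also yields the following extinction criterion.

\begin{cor}\label{cor:BPVE}
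A BPVE survives with positive probability if and only if there is a sequence $K$ such that
\[
\inf_n\mu_n^K>0\qquad\text{and}\qquad\sum_{n=1}^\infty\frac{E[V_n(V_n-1)]}{E[V_n]\,\mu_n^K}<\infty.
\]
\end{cor}

\appendix
\section*{Appendix}

We first collect some notation. Let $\F_n=\sigma(X_{ij}:i\le n,\,j\in\N)$, and let $P_k$ and $E_k$ refer to the processes started with one individual in generation $k$. Put $\Phi_n(u)=1-f_n(1-u)=\delta_n+\phi_n(u)$ and $\phi_{k,n}=\phi_{k+1}\circ\dots\circ\phi_n$, and define $\Phi_{k,n}$ and $f_{k,n}$ in the same way. Then
\begin{gather*}
\hq_k:=P_k[\tau_\Delta<\infty]=\lim_n\Phi_{k,n}(0),\qquad p_k:=P_k[\tau_0=\infty]=\lim_n\Phi_{k,n}(1),\\
u_k:=P_k[Z^\circ\text{ survives}]=\lim_n\phi_{k,n}(1),\qquad d_k:=P_k[\tau_a=\infty]=p_k-\hq_k.
\end{gather*}
By continuity, $\hq_{n-1}=\Phi_n(\hq_n)$, $p_{n-1}=\Phi_n(p_n)$ and $u_{n-1}=\phi_n(u_n)$. As $\Phi_n$ is strictly increasing, $d_k>0$ holds either for all $k$ or for none. A number $x$ is admissible if and only if $1/x\le\phi_{0,n}(1)$ for all $n$, so $x_*=1/u_0$.

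For $u\in(0,1]$ put $m_n(u)=t_n(1-u)$ and $b_n(u)=t_n'(1-u)$. We drop the index $n$ when a single law is considered. The functions $m$ and $b=-m'$ are non-increasing, and $\phi(u)=um(u)$. Moreover, $u^2b(u)=\phi(u)-u\phi'(u)$ is non-decreasing, by concavity.

The first lemma bounds $\phi$ by linear and fractional linear functions, and shows that each bound can be reversed, up to constants, at a suitable truncation level. Inequality \eqref{eq:b} is a truncated form of Agresti's bound \cite{Agresti}.

\begin{lem}\label{lem:onestep}
For $u,z\in(0,1]$,
\begin{align}
\phi(u)&\le m(z)u+z^2b(z),\label{eq:a}\\
\frac1{\phi(u)}&\le\frac1{m(z)u}+\frac{2b(z)}{m(z)^2},\label{eq:b}\\
\phi(u)&\ge m(z)u+\tfrac14z^2b(z)&&\text{if }z=2u,\label{eq:c}\\
\frac1{\phi(u)}&\ge\frac1{m(z)u}+\frac{b(z)}{4m(z)^2}&&\text{if }z=u/2.\label{eq:d}
\end{align}
\end{lem}

\begin{proof}
The concave function $\phi$ lies below its tangent $u\mapsto\phi'(z)u+z^2b(z)$, and $\phi'(z)\le m(z)$. This gives \eqref{eq:a}. For \eqref{eq:b}, take $V$ as in \eqref{eq:geom} with $s=1-z$, and let $H$ be binomial with parameters $V$ and $u$, given $V$. Then $\phi(u)\ge P[H>0]\ge E[H]^2/E[H^2]$, where $E[H]=um(z)$ and $E[H^2]\le um(z)+2u^2b(z)$. Inequality \eqref{eq:c} follows from $m(u)-m(2u)=\int_u^{2u}b(w)\,dw\ge ub(2u)$. Finally, if $u=2z$, then
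\[
m(z)-m(u)\ge z^2b(z)\int_z^{2z}\frac{dw}{w^2}=\frac{zb(z)}2,
\]
and therefore
\[
\frac1{\phi(u)}-\frac1{m(z)u}=\frac{m(z)-m(u)}{2z\,m(z)m(u)}\ge\frac{b(z)}{4m(z)^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:BC}
Let $\mathcal E$ be the event that $Z^\circ$ survives and $\sum_n\delta_nZ_{n-1}^\circ<\infty$. Then $\{\tau_a=\infty\}\subset\mathcal E$ a.s., and $P[\mathcal E]>0$ implies $P[\tau_a=\infty]>0$.
\end{lem}

\begin{proof}
Let $A_n$ be the event that $X_{nj}=\Delta$ for some $j\le Z_{n-1}^\circ$. Then $P[A_n\mid\F_{n-1}]=1-(1-\delta_n)^{Z_{n-1}^\circ}$ lies between $\frac12\min(1,\delta_nZ_{n-1}^\circ)$ and $\delta_nZ_{n-1}^\circ$. By the conditional Borel-Cantelli lemma, $\mathcal E$ is a.s.\ equal to the event that $Z^\circ$ survives and only finitely many $A_n$ occur. This proves the inclusion. If $P[\mathcal E]>0$, there are $k$ and $i\ge1$ such that, with positive probability, $Z_k^\circ=i$, the process $Z^\circ$ survives, and no $A_n$ with $n>k$ occurs. By the Markov property, $(1-\hq_k)^i-(1-p_k)^i>0$. Thus $d_k>0$, and hence $d_0>0$.
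\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:general}}]
(ii)$\Rightarrow$(i). Put $h_n=\delta_n+(1-s_n)^2t_n'(s_n)$. By \eqref{eq:a}, $\Phi_n(u)\le h_n+t_n(s_n)u$ for $u\in[0,1]$. Iteration gives
\[
\hq_k\,\mu_k(\bs)\le\sum_{n>k}h_n\mu_{n-1}(\bs)\to0,\quad k\to\infty.
\]
Iterating \eqref{eq:b} with $z=1-r_j$ in generation $j$, we get
\[
\frac1{\phi_{k,n}(1)}\le\mu_k(\br)\bigg(\frac1{\mu_n(\br)}+2\sum_{j=k+1}^n\frac{t_j'(r_j)}{t_j(r_j)\mu_j(\br)}\bigg)\le C\mu_k(\br),
\]
with $C$ independent of $k$ and $n$. Since $p_k\ge u_k$ and $\mu_k(\br)\le\mu_k(\bs)$, it follows that $p_k\mu_k(\bs)\ge1/C$. Hence $p_k>\hq_k$ for large $k$, which gives (i).

(i)$\Rightarrow$(ii). On $\{\tau_a=\infty\}$ we have
\[
P[\tau_\Delta=\infty\mid\F_n]=(1-\hq_n)^{Z_n}\le e^{-\hq_nZ_n},\qquad P[\tau_0=\infty\mid\F_n]=1-(1-p_n)^{Z_n}\le p_nZ_n,
\]
and by L\'evy's zero-one law both conditional probabilities tend to $1$ a.s.\ on this event. As the event has positive probability, $\hq_n/p_n\to0$.

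Fix $k$ with $\hq_k<p_k/8$ and put $v_k=p_k/8$. For $n>k$, define $v_n\in(\hq_n,p_n)$ recursively by $\Phi_n(v_n)=v_{n-1}$. Concavity and $\Phi_n(0)\ge0$ give $v_{n-1}\ge(v_n/p_n)p_{n-1}$. So $0<v_n\le p_n/8$ and $d_n\ge7p_n/8$ for $n\ge k$. We set $r_n=s_n=0$ for $n\le k$, and
\[
r_n=1-d_n/2,\qquad s_n=1-2v_n,\qquad n>k.
\]
Then $0\le r_n\le s_n<1$. With $h_n$ as above, \eqref{eq:c} yields $v_{n-1}\ge\frac14h_n+t_n(s_n)v_n$ for $n>k$. Therefore
\[
\sum_{n>k}h_n\mu_{n-1}(\bs)\le4v_k\mu_k(\bs)<\infty.
\]
Next, $\phi_n$ is subadditive, so $d_{n-1}=\phi_n(p_n)-\phi_n(\hq_n)\le\phi_n(d_n)$. By \eqref{eq:d},
\[
\frac1{d_{n-1}}\ge\frac1{t_n(r_n)d_n}+\frac{t_n'(r_n)}{4t_n(r_n)^2},\quad n>k.
\]
Iterating and using $d_n\le1$, we obtain for all $n>k$
\[
\frac1{d_k\mu_k(\br)}\ge\frac1{\mu_n(\br)}+\frac14\sum_{j=k+1}^n\frac{t_j'(r_j)}{t_j(r_j)\mu_j(\br)}.
\]
This gives the other two conditions in \eqref{eq:general}.

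(i)$\Leftrightarrow$(iii). For $x>x_*$ put $v_n=1/N_n(x)$, so that $v_{n-1}=\phi_n(v_n)$ and $v_0<u_0$. As in Heyde \cite{Heyde}, $M_n=(1-v_n)^{Z_n^\circ}$ is a bounded martingale. Its limit $M$ has mean $1-v_0$, and $M=1$ on the extinction event of $Z^\circ$, which has probability $1-u_0$.

Assume (iii) for this $x$. Since $E[M]>1-u_0$, with positive probability $Z^\circ$ survives and $M>0$. On that event $v_nZ_n^\circ\le-\log M_n$ is bounded, so $\sum_n\delta_nZ_{n-1}^\circ<\infty$. Lemma~\ref{lem:BC} gives (i).

Assume (i). Then $0<d_0\le u_0$, and we may choose $x$ with $u_0-d_0<v_0<u_0$. We have $P[M=1]\le1-v_0<(1-u_0)+d_0$. Since $\{\tau_a=\infty\}$ is disjoint from the extinction event of $Z^\circ$, it follows that $P[\tau_a=\infty,\,M<1]>0$. On this event $\liminf_nv_nZ_n^\circ\ge1-M>0$, and $\sum_n\delta_nZ_{n-1}^\circ<\infty$ a.s.\ by Lemma~\ref{lem:BC}. Hence $\sum_n\delta_n/v_{n-1}<\infty$.
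\end{proof}

For a law with finite mean we put
\[
\eps(u)=1-\frac{m(u)}{f'(1)},\quad u\in(0,1],\qquad\ell(u)=uL(1/u)=E\big[Y\min((Y-1)u,1)\big],\quad u>0.
\]
Both functions are non-decreasing, $\ell\le f'(1)$ and $0\le\eps<1$. The inequality in \eqref{B} is equivalent to
\begin{equation}\label{eq:Bprime}
\ell(u/c)\le\ell(u)/2,\quad0<u\le1/\kappa.
\end{equation}

\begin{lem}\label{lem:ell}
For $u\in(0,1]$ we have $\frac14\ell(u)\le f'(1)\eps(u)\le\ell(u)$.
\end{lem}

\begin{proof}
We have $f'(1)\eps(u)=E\big[\sum_{k=0}^{Y-1}(1-(1-u)^k)\big]$. Each of the $Y$ terms is at most $\min((Y-1)u,1)$. By concavity in $k$, for $Y\ge2$ the sum is at least $\frac Y2(1-(1-u)^{Y-1})\ge\frac Y4\min((Y-1)u,1)$.
\end{proof}

The function $\varphi$ of the next lemma is Kersting's shape function \cite{Kersting} if $\alpha=1$. It is constant for the theta-laws of \cite{SZ} with $\theta=\alpha$ and $r=1$. We need only that it is increasing up to a constant factor.

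\begin{lem}\label{lem:shape}
Assume \eqref{eq:Bprime} with $c\ge2$. Let $\alpha=\log2/\log c\in(0,1]$ and
\[
\varphi(u)=\phi(u)^{-\alpha}-(f'(1)u)^{-\alpha},\quad u\in(0,1].
\]
Then $\varphi(u)\ge\alpha\eps(u)\phi(u)^{-\alpha}$, and $\varphi(v)\le(32/\alpha)\varphi(u)$ for $0<v\le u\le1$.
\end{lem}

\begin{proof}
Let $\psi=\eps\phi^{-\alpha}$. Since $\varphi=(1-(1-\eps)^\alpha)\phi^{-\alpha}$, we have $\alpha\psi\le\varphi\le\psi$. So it suffices to prove $\psi(v)\le32\psi(u)$.

Let $v\le u\le1/\kappa$. Iterating \eqref{eq:Bprime} gives $\ell(v)\le2(v/u)^\alpha\ell(u)$, and so $\eps(v)\le8(v/u)^\alpha\eps(u)$ by Lemma~\ref{lem:ell}. Also $\phi(v)\ge(v/u)\phi(u)$. Hence $\psi(v)\le8\psi(u)$.

Let $1/\kappa\le v\le u\le1$. By \eqref{eq:Bprime} and Lemma~\ref{lem:ell}, $\eps(1/(c\kappa))\le1/2$. Therefore
\[
\phi(v)\ge\phi\Big(\frac1{c\kappa}\Big)\ge\frac{f'(1)}{2c\kappa}=\frac{\phi(1)}{2c}\ge\frac{\phi(u)}{2c},
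\]
and $\psi(v)\le(2c)^\alpha\psi(u)\le4\psi(u)$. If $v\le1/\kappa\le u$, we combine the two cases.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:explicit}}]
(a) Let $\eta=\inf_{n\ge0}\mu_n\in(0,1]$, $z_n=\eta/\mu_n$ and $r_n=s_n=1-z_n$. By Lemma~\ref{lem:ell},
\[
e_n:=\eps_n(z_n)\le\frac{\ell_n(1/\mu_n)}{f_n'(1)}=\frac{L_n(\mu_n)}{f_n'(1)\mu_n}.
\]
Thus $\sum_ne_n<\infty$, $\rho=\prod_n(1-e_n)>0$ and $\rho\mu_n\le\mu_n(\bs)\le\mu_n$. Since $b_n$ is non-increasing, $z_nb_n(z_n)\le f_n'(1)e_n$. So the $n$-th terms of the two series in \eqref{eq:general} are at most $\delta_n\mu_{n-1}+\eta e_n$ and $e_n/(\eta\rho^2)$, respectively, and Theorem~\ref{thm:general} applies.

(b) Assume \eqref{B} and $P[\tau_a=\infty]>0$, and let $C=32/\alpha$. Then $u_0>0$. From $u_{n-1}=\phi_n(u_n)\le f_n'(1)u_n$ we get $\mu_n\ge u_n\mu_n\ge u_0$, which is the first condition in \eqref{T}. Positive numbers with $v_{j-1}=\phi_j(v_j)$ for $k<j\le n$ satisfy
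\begin{equation}\label{eq:tele}
(v_k\mu_k)^{-\alpha}=(v_n\mu_n)^{-\alpha}+\sum_{j=k+1}^n\mu_{j-1}^{-\alpha}\varphi_j(v_j).
\end{equation}
In particular $\sum_j\mu_{j-1}^{-\alpha}\varphi_j(u_j)<\infty$. Let $z_j=u_0/\mu_j\le u_j$. Since $\phi_j(z_j)\le u_0/\mu_{j-1}$, Lemma~\ref{lem:shape} gives
\[
C\varphi_j(u_j)\ge\varphi_j(z_j)\ge\alpha\eps_j(z_j)(\mu_{j-1}/u_0)^\alpha.
\]
Hence $\sum_j\eps_j(z_j)<\infty$. As $\ell_j(1/\mu_j)\le\ell_j(z_j)/u_0\le4f_j'(1)\eps_j(z_j)/u_0$, the third condition in \eqref{T} follows.

Let $W$ be the a.s.\ finite limit of the martingale $Z_n^\circ/\mu_n$, and let $w_k=P_k[W>0]$. We show that $W>0$ a.s.\ on the survival event of $Z^\circ$. Fix $\lambda>0$ and $n>k$. Put $v_n=\min(\lambda/\mu_n,u_n)$ and $v_j=\phi_{j,n}(v_n)\le u_j$ for $j<n$. We apply \eqref{eq:tele} to $\{v_j\}$ and to $\{u_j\}$, and compare the sums by Lemma~\ref{lem:shape}:
\[
(v_k\mu_k)^{-\alpha}\le(v_n\mu_n)^{-\alpha}+C\big((u_k\mu_k)^{-\alpha}-(u_n\mu_n)^{-\alpha}\big)\le\lambda^{-\alpha}+C(u_k\mu_k)^{-\alpha}.
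\]
On the other hand,
\[
v_k=E_k\big[1-(1-v_n)^{Z_n^\circ}\big]\le E_k\big[\min(1,\lambda Z_n^\circ/\mu_n)\big]\to E_k[\min(1,\lambda W)]\le w_k,\quad n\to\infty.
\]
Letting $n\to\infty$ and then $\lambda\to\infty$, we obtain $w_k\ge C^{-1/\alpha}u_k$ for all $k$. By concavity,
\[
P[W>0\mid\F_k]=1-(1-w_k)^{Z_k^\circ}\ge C^{-1/\alpha}\big(1-(1-u_k)^{Z_k^\circ}\big)=C^{-1/\alpha}P[Z^\circ\text{ survives}\mid\F_k].
\]
L\'evy's zero-one law now shows that $W>0$ a.s.\ on survival.

Consequently $Z_n/\mu_n\to W\in(0,\infty)$ a.s.\ on $\{\tau_a=\infty\}$. Together with Lemma~\ref{lem:BC} this gives $\sum_n\delta_n\mu_{n-1}<\infty$, the remaining condition in \eqref{T}.

(c) Since $E[Y\mid Y\ge2]\ge\kappa$ whenever $P[Y\ge2]>0$, we have
\[
E[Y;2\le Y<\kappa/2]\le\tfrac\kappa2P[Y\ge2]\le\tfrac12E[Y;Y\ge2].
\]
If $Y\ge\max(2,\kappa/2)$, then $\min(Y-1,\kappa)\ge\kappa/4$. Hence $L(\kappa)\ge\frac18\kappa E[Y;Y\ge2]$. If \eqref{A} holds with constant $c_0$, it follows that $\sup_yL(y)=f''(1)\le8c_0L(\kappa)$. So \eqref{B} holds with $c=\max(2,16c_0)$.
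\end{proof}

The proof of Theorem~\ref{thm:optimal} rests on a link between \eqref{B} and critical processes in a constant environment. For a law $g$ on $\N$ with finite mean $\kappa$, let $g^*(s)=1-1/\kappa+g(s)/\kappa$. This law has mean one, and conditioning it to be positive gives $g$. Let $\pi_T$ be the probability that the Galton-Watson process with offspring law $g^*$ is alive in generation $T$.

\begin{lem}\label{lem:critical}
Let $D\ge2$. If $\pi_{2T}\ge\pi_T/D$ for all $T\in\N$, then $g$ satisfies the inequality in \eqref{B} with $c=D^{16D+1}$.
\end{lem}

\begin{proof}
Let $\ell$ and $\eps$ refer to $g^*$. Then $\pi_1=1/\kappa$ and $\pi_{i+1}=\pi_i(1-\eps(\pi_i))$. Suppose that \eqref{eq:Bprime} fails at some $u\le\pi_1$. Then $g$ is not the point mass at $1$, so $\pi_i\downarrow0$. By Lemma~\ref{lem:ell}, $\eps(u/c)\ge\eps(u)/8$.

For $i\ge1$ we have $\pi_{i+1}\ge\pi_{2i}\ge\pi_i/D$, and therefore
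\[
\eps(\pi_i)\le\log\frac{\pi_i}{\pi_{i+1}}\le\frac{\eps(\pi_i)}{1-\eps(\pi_i)}\le D\eps(\pi_i).
\]
Let $I=\min\{i\ge1:\pi_i\le u\}$ and $J=\min\{i\ge1:\pi_i<u/c\}$. Then $\pi_I\ge u/D$ and $J>I$. For $I\le i<J$, the number $\log(\pi_i/\pi_{i+1})$ lies between $\eps(u)/8$ and $D\eps(u)$. On the one hand, this gives
\[
\log(c/D)<\log(\pi_I/\pi_J)\le(J-I)D\eps(u).
\]
On the other hand, $T=\lceil J/2\rceil$ satisfies $J-\max(I,T)\ge(J-I)/2$, so
\[
\log D\ge\log(\pi_T/\pi_{2T})\ge\log(\pi_T/\pi_J)\ge(J-I)\eps(u)/16.
\]
Thus $\log(c/D)<16D\log D$, which contradicts the choice of $c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:optimal}}]
Theorem~\ref{thm:explicit} gives (i)$\Rightarrow$(ii). In the situation of (iii), each term of the series in \eqref{T} for $\env^3$ equals the corresponding term for $\env^1$ or for $\env^2$. So (ii) implies (iii).

Suppose that (i) fails. We construct three environments, stage by stage, that violate (iii). Let $M_0=1$. Given $M_{j-1}$, Lemma~\ref{lem:critical} provides $g_j\in\G$ and $T=T_j\in\N$ such that the survival probabilities of $g_j^*$ satisfy
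\[
\pi_{2T}<\frac{\pi_T}{(j+1)^2M_{j-1}}.
\]
Put $k_j=\lceil(j+1)/\pi_T\rceil\ge2$ and $M_j=M_{j-1}k_j$. Stage $j$ consists of $T_j+2$ generations, with the following generating functions:
\[
\begin{array}{c|ccc}
&\text{first generation}&\text{next $T_j$ generations}&\text{last generation}\\\hline
\env^1&s^{k_j}&g_j^*(s)&s\\
\env^2&s^{k_j}&s&1-1/k_j+s^{k_j}/k_j\\
\env^3&s^{k_j}&g_j^*(s)&1-1/k_j+s^{k_j}/k_j
\end{array}
\]
These are proper $\G$-environments with $f_n^3\in\{f_n^1,f_n^2\}$. In all three of them, $\mu_n=M_j$ throughout stage $j$.

In $\env^1$, a population that is alive before stage $j$ dies during that stage with conditional probability at most $(1-\pi_T)^{k_j}\le e^{-j-1}$. So the process survives with positive probability.

In $\env^2$, stage $j$ contributes $2(k_j-1)/M_j\le2/M_{j-1}\le2^{2-j}$ to the series $\sum_nf_n''(1)/(f_n'(1)\mu_n)$. So \eqref{T} holds, and the process survives with positive probability by Theorem~\ref{thm:explicit}\,(a).

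In $\env^3$, an individual reproduces in the last generation of stage $j$ with probability $1/k_j\le\pi_T$. Hence an individual born in the first generation of the stage has descendants at its end with probability at most $\pi_{2T}$. The expected number of individuals born in that first generation is $M_j$. The population is therefore alive after stage $j$ with probability at most
\[
M_j\pi_{2T}\le M_{j-1}\,\frac{2(j+1)}{\pi_T}\,\pi_{2T}\le\frac2{j+1}.
\]
This process dies out a.s., so (iii) fails.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:finite} and Corollary \ref{cor:BPVE}}]
The lower bound in the theorem is the Cauchy-Schwarz inequality. For the upper bound we may assume that the laws are proper. Indeed, put $\theta_j=f_{j,n}(1)>0$, with $\theta_n=1$. Given $\{\tau_\Delta>n\}$, the first $n$ generations of the tree are those of a BPVE with the proper laws $f_j(\theta_js)/\theta_{j-1}$, because the factors $\theta_j$ telescope in the probability of each tree. This conditioning divides all three terms of the claim by $P[\tau_\Delta>n]$.

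Let $u\in(0,1]$ and $k=\lceil2/u\rceil$. We claim that for $x\in\N_0$ and $y=x\wedge k$,
\begin{equation}\label{eq:point}
uy-1+(1-u)^x\ge\tfrac14u^2y(y-1).
\end{equation}
For $x\le1$ both sides vanish. For $x\ge k$ we use $uk\ge2$ and $u(k-1)<2$, which give $uk-1\ge uk/2\ge u^2k(k-1)/4$. For $2\le x<k$, Taylor's formula and Jensen's inequality show that the left-hand side equals
\[
x(x-1)\int_0^u(u-w)(1-w)^{x-2}\,dw\ge\tfrac12x(x-1)u^2(1-u/3)^{x-2}.
\]
Here $(x-2)u\le2-2u$, so $(1-u/3)^{x-2}\ge\exp(-(2-2u)/(3-u))\ge e^{-2/3}>1/2$. This proves \eqref{eq:point}.

With $V=Y\wedge k$, taking expectations gives $uE[V]-\phi(u)\ge\frac14u^2E[V(V-1)]$. Hence
\[
\frac1{\phi(u)}\ge\frac1{uE[V]}+\frac{E[V(V-1)]}{4E[V]^2}.
\]
Now let $v_j\in(0,1]$ satisfy $v_{j-1}=\phi_j(v_j)$ for $j\le n$, and let $K_j=\lceil2/v_j\rceil$. Iterating the last inequality, we get
\begin{equation}\label{eq:cap}
\frac4{v_0}\ge\frac1{\mu_n^K}+\sum_{j=1}^n\frac{E[V_j(V_j-1)]}{E[V_j]\,\mu_j^K}=\frac{E[(Z_n^K)^2]}{E[Z_n^K]^2},
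\end{equation}
where the equality is the usual second moment formula \cite[Lemma~4]{Kersting}. The choice $v_n=1$ gives $v_0=P[\tau_a>n]$ and proves the theorem.

If the BPVE survives with positive probability, we take $v_j=u_j$ for all $j$, and \eqref{eq:cap} yields the conditions of the corollary. Conversely, these conditions and the equality in \eqref{eq:cap} show that $E[(Z_n^K)^2]/E[Z_n^K]^2$ is bounded. So $P[Z_n^K>0]$ is bounded away from $0$, and so is $P[Z_n>0]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agresti}
A.~Agresti.
On the extinction times of varying and random environment branching processes.
\emph{Journal of Applied Probability}, 12:39--46, 1975.

\bibitem{BPP}
I.~Benjamini, R.~Pemantle, and Y.~Peres.
Martin capacity for Markov chains.
\emph{The Annals of Probability}, 23:1332--1346, 1995.

\bibitem{BRZ}
D.~Bertacchi, P.~M. Rodriguez, and F.~Zucca.
Galton-Watson processes in varying environment and accessibility percolation.
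arXiv:1611.03286.

\bibitem{DSouza}
J.~C. D'Souza.
The rates of growth of the Galton-Watson process in varying environments.
\emph{Advances in Applied Probability}, 26:698--714, 1994.

\bibitem{DB}
J.~C. D'Souza and J.~D. Biggins.
The supercritical Galton-Watson process in varying environments.
\emph{Stochastic Processes and their Applications}, 42:39--47, 1992.

\bibitem{Goettge}
R.~T. Goettge.
Limit theorems for the supercritical Galton-Watson process in varying environments.
\emph{Mathematical Biosciences}, 28:171--190, 1976.

\bibitem{Heyde}
C.~C. Heyde.
Extension of a result of Seneta for the super-critical Galton-Watson process.
\emph{The Annals of Mathematical Statistics}, 41:739--742, 1970.

\bibitem{Iyer}
T.~Iyer.
Growth scales and uniform integrability of branching processes in varying environments.
arXiv:2607.05332, 2026.

\bibitem{Jagers}
P.~Jagers.
Galton-Watson processes in varying environments.
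\emph{Journal of Applied Probability}, 11:174--178, 1974.

\bibitem{Jirina}
M.~Jirina.
Extinction of non-homogeneous Galton-Watson processes.
\emph{Journal of Applied Probability}, 13:132--137, 1976.

\bibitem{Kersting}
G.~Kersting.
A unifying approach to branching processes in a varying environment.
\emph{Journal of Applied Probability}, 57:196--220, 2020.

\bibitem{KM}
G.~Kersting and C.~Minuesa.
Defective Galton-Watson processes in a varying environment.
\emph{Bernoulli}, 28:1408--1431, 2022. arXiv:2011.08949.

\bibitem{Lyons}
R.~Lyons.
Random walks, capacity and percolation on trees.
\emph{The Annals of Probability}, 20:2043--2088, 1992.

\bibitem{MS}
I.~M. MacPhee and H.~J. Schuh.
A Galton-Watson branching process in varying environments with essentially constant offspring means and two rates of growth.
\emph{Australian Journal of Statistics}, 25:329--338, 1983.

\bibitem{SM}
S.~Sagitov and C.~Minuesa.
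Defective Galton-Watson processes.
\emph{Stochastic Models}, 33:451--472, 2017.

\bibitem{SZ}
S.~Sagitov and Y.~Zhumayev.
Galton-Watson theta-processes in a varying environment.
arXiv:2401.07860, 2024.

\end{thebibliography}

\end{document}
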